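\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
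\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Algebraic Singular Foliations:\\ Structure Theorem and Underlying Lie Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gauge variations of scalar fields span a singular foliation. If this foliation comes from a Lie algebroid, 1-form gauge fields suffice to describe the gauge structure. Otherwise one needs forms of higher degree and structures such as enhanced Leibniz algebras. Whether such a Lie algebroid exists is a question of Androulidakis and Zambon. We answer it positively for all \emph{algebraic} singular foliations, namely those which consist of the infinitesimal symmetries of a polynomial tensor. Examples are the vector fields annihilating given polynomials, those tangent to an affine scheme, and those vanishing on it. No condition on the singularities is needed.

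Our structure theorem shows that such a foliation is the pull-back of the orbit foliation of a linear algebraic group along a transversal map. It is therefore induced, globally, by a Lie groupoid. Among the consequences, every isolated singularity of an irreducible complex variety occurs, up to a smooth factor, on a variety made of two orbits of a reductive group.
\end{abstract}

\section*{Introduction---Motivation}

Consider a gauge theory containing scalar fields, that is, a map $\Phi$ from spacetime to a manifold $Y$. The scalars transform as $\delta\Phi=\epsilon^a\rho_a(\Phi)$ for finitely many vector fields $\rho_a$ on $Y$, and these variations close if
\begin{equation}\label{closure}
[\rho_a,\rho_b]=C^c_{ab}\,\rho_c
\end{equation}
for some functions $C^c_{ab}$. The module $\cF$ spanned by the $\rho_a$ is then a \emph{singular foliation} \cite{AS}. Since the $\rho_a$ may satisfy linear relations, there are two possibilities.
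\begin{enumerate}
\item[{\bf 1.}] The $C^c_{ab}$ can be chosen so that the Jacobi identity holds. They then define a Lie algebroid, and one 1-form gauge field for each $\rho_a$ gives a closed system of Bianchi identities.
\item[{\bf 2.}] The Jacobi identity holds only modulo the relations. If $\V$ labels the generators and $t\colon\W\to\V$ the relations, the Jacobiator is $t\circ\gamma$ for an anomaly $\gamma$ with values in $\W$. One is led to $\W$-valued 2-form gauge fields, and in general to a whole tower of them \cite{GruStr,LLS}.
\end{enumerate}

For constant structure functions, the Yang--Mills type theories of 1- and 2-forms are governed by enhanced Leibniz algebras $t\colon\W\to\V$ \cite{Str}. Strobl and Wagemann \cite{SW} described these in terms of the Lie algebra $\V/t(\W)$, constructed the associated Lie 2-algebra with its anomaly, and asked about strictification. In their setting the anomaly can always be removed by passing to $\V/t(\W)$. When $t$ depends on the scalars, its rank jumps and this quotient is no longer a vector bundle. One can only hope to remove the anomaly by \emph{adding} generators. Thus one has to know whether $\cF$ is the image of the anchor of some Lie algebroid of finite rank.

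Androulidakis and Zambon \cite{AZ} observed that this fails globally when the number of local generators is unbounded, and they raised the local question. Laurent-Gengoux, Lavau and Strobl \cite{LLS} proved that every analytic singular foliation locally comes from a Lie $\infty$-algebroid, and also from a Leibniz algebroid. They showed, moreover, that the vector fields on $\C^4$ annihilating $z_1^3+z_2^3+z_3^3+z_4^3$ have six generators but do not come from a Lie algebroid of rank six. This leaves open what happens in larger rank. One does obtain a Lie algebroid after blowing up $Y$ \cite{Lou}. On $Y$ itself, constructions have been made case by case, for instance for the octonionic Hopf foliation \cite{NS}. Even the vector fields on the plane vanishing to second order at the origin appear as an open problem in \cite{LLR}. Davis, Hung, Ko and Qi \cite{DHKQ} recently solved it, for every dimension and every order of vanishing.

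Here we treat all foliations which are defined as symmetries of algebraic data. Let $Y$ be a smooth affine variety in characteristic zero, and let $v\colon Y\to V$ be a polynomial map into a representation of a linear algebraic group with Lie algebra $\fg$. One may think of $v$ as a list of scalar-dependent couplings. Let $\cF_v$ consist of the vector fields whose effect on $v$ can be undone by a point-dependent element of $\fg$:
\[
\cF_v=\{\xi\mid \xi(v)+\alpha v=0\text{ for some polynomial map }\alpha\colon Y\to\fg\}.
\]

\begin{maintheo}
There are a linear algebraic group $G$, a smooth quasi-affine $G$-variety $S$ and a map $\varphi\colon Y\to S$, transversal to all orbits, such that $\cF_v$ is the pull-back of the orbit foliation of $S$. In particular, $\cF_v$ is the image of the anchor of the Lie algebroid of the smooth affine groupoid
\[
\{(y',g,y)\in Y\times G\times Y\mid\varphi(y')=g\varphi(y)\}\rightrightarrows Y .
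\]
\end{maintheo}

The theorem applies to the vector fields annihilating any set of polynomials, and so to the example of \cite{LLS}. It applies to the vector fields preserving any ideal. It also applies to those with coefficients in any ideal, where the powers of a maximal ideal are the case of \cite{DHKQ}. Over $\R$ and $\C$ it gives Lie groupoids for the corresponding smooth and holomorphic foliations.

\vspace{3mm}
In {\it Section 1} we introduce the triples $(G,S,\varphi)$, which we call presentations, together with their modules. The problem becomes that of making an element of a module invariant without losing any of its infinitesimal symmetries.

In {\it Section 2} we prove that this is always possible, see Theorem \ref{structure}. The condition to be imposed is encoded in a graded Lie algebra with an element of square zero. If the resulting complex is exact, the Maurer--Cartan variety of a free resolution is the new $S$, and its gauge group is adjoined to $G$. In general the complex is exact only generically, and we argue by induction on the dimension of the locus where it is not. The tools are classical. We use the gauge action and the open orbit criterion of deformation theory \cite{NR,GM}, derivations of Tate resolutions \cite{Tat,SS}, Harrison complexes truncated by weight in the spirit of \cite{CFK}, and the d\'ecalage of Deligne and Berthelot--Ogus \cite{BO}. The induction resembles N\'eron's smoothening process \cite{BLR}, which works over a base of dimension one.

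In {\it Section 3} we deduce the theorem above and apply it to derivations of commutative algebras, to families of enhanced Leibniz algebras, and to isolated singularities. {\it Appendix A} works out an example.

\section{Algebraic foliations and presentations}

Throughout, $\K$ is a field of characteristic zero, $Y$ is a smooth irreducible affine $\K$-variety of dimension $n$, and $\cO=\K[Y]$. Groups are connected linear algebraic groups, and representations are rational and finite-dimensional. We identify a Lie algebroid over $Y$ with its $\cO$-module of sections, which is finitely generated and projective.

Let $G$ be a group with Lie algebra $\fg$. Then $\Der(\cO)\ltimes(\cO\otimes\fg)$ is a Lie algebroid with anchor $\rho(\xi,\alpha)=\xi$. For every representation $V$ it acts on $\cO\otimes V$ by $(\xi,\alpha)\cdot v=\xi(v)+\alpha v$.

\begin{defi}\label{algebraic}
For $v\in\cO\otimes V$ put
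\[
\fl_v:=\{(\xi,\alpha)\mid\xi(v)+\alpha v=0\},\qquad \cF_v:=\rho(\fl_v).
\]
A submodule of $\Der(\cO)$ is an \emph{algebraic singular foliation} if it equals $\cF_v$ for some $G$, $V$ and $v$.
\end{defi}

Both $\fl_v$ and $\cF_v$ are finitely generated and closed under the bracket. In general neither is projective.

\begin{exa}\label{examples}
Let $v=(f_1,\dots,f_r)\in\cO\otimes\K^r$.
\begin{enumerate}
\item[(1)] For the trivial group, $\cF_v$ consists of the vector fields annihilating all $f_i$.
\item[(2)] For $G=GL_r$, it consists of those preserving the ideal $(f_1,\dots,f_r)$.
\item[(3)] Let $G=\Gm$ act by scaling, let $Y=\K^n$, and let the $f_i$ be non-zero and without common factor. Then $\cF_v$ consists of the vector fields annihilating the rational functions $f_i/f_1$. Indeed, such a field satisfies $\xi(f_i)=\lambda f_i$ for a rational function $\lambda$, whose denominator divides every $f_i$.
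\end{enumerate}
\end{exa}

\begin{defi}\label{presentation}
A \emph{presentation} is a triple $X=(G,S,\varphi)$ of a group $G$, a quasi-affine $G$-variety $S$ and a morphism $\varphi\colon Y\to S$ such that
\[
\mu\colon P:=G\times Y\to S,\qquad (g,y)\mapsto g\varphi(y),
\]
is smooth and surjective.
\end{defi}

Smoothness of $\mu$ says that $S$ is smooth and that $\varphi$ is transversal to the orbits. A presentation defines the affine groupoid
\[
\Gamma_X:=(P\times_SP)/G=\{(y',g,y)\mid\varphi(y')=g\varphi(y)\}.
\]
Its target map is a base change of $\mu$, so that target and source are smooth. Its Lie algebroid $\fa_X$ consists of the $G$-invariant vector fields on $P$ which are tangent to the fibres of $\mu$:
\begin{equation}\label{aX}
\fa_X=\{(\xi,\alpha)\in\Der(\cO)\ltimes(\cO\otimes\fg)\mid d\varphi(\xi)+\alpha\varphi=0\}.
\end{equation}
This is the kernel of a surjection of vector bundles, hence a direct summand.

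\begin{defi}
An \emph{$X$-module} is an $\cO$-module $M=\varphi^*M_S$, given together with a $G$-equivariant coherent sheaf $M_S$ on $S$. Morphisms of $X$-modules are morphisms of equivariant sheaves. An element or a submodule of $M$ is \emph{invariant} if it comes from a $G$-invariant section or subsheaf of $M_S$.
\end{defi}

Equivariance gives $\mu^*M_S\cong\K[G]\otimes M$, so the elements of $M$ are the $G$-invariant sections of $\mu^*M_S$. Sections of a pulled-back sheaf can be differentiated along the fibres. Hence the Lie algebroid $\fa_X$ acts on $M$, compatibly with morphisms and tensor operations. It annihilates invariant elements and preserves invariant submodules. For $M_S=\cO_S\otimes V$ this is the action on $\cO\otimes V$ introduced above.

\begin{lem}\label{modules}
Let $X$ be a presentation.
\begin{enumerate}
\item[(1)] The functor $M_S\mapsto M$ is exact and faithful, and it commutes with $\otimes$ and with the internal $\Hom$.
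\item[(2)] Every $X$-module is a quotient of $\cO\otimes V$ for a representation $V$ of $G$.
\item[(3)] An element or a submodule of $M$ is invariant if and only if its two pull-backs to $P\times_SP$ agree.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds because $\mu$ and the projection $P\to Y$ are faithfully flat. Since $S$ is quasi-affine, $M_S$ is generated by finitely many global sections, and these lie in a finite-dimensional $G$-stable subspace. This gives (2). Item (3) is faithfully flat descent along $\mu$. The descended object is $G$-invariant because its pull-back is.
\end{proof}

A \emph{refinement} $X'\to X$ consists of a homomorphism $G'\to G$ and an equivariant map $S'\to S$ which takes $\varphi'$ to $\varphi$. It induces a morphism of Lie algebroids $\fa_{X'}\to\fa_X$. Every $X$-module becomes an $X'$-module with the same underlying $\cO$-module, and whatever was invariant remains so.

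\begin{defi}\label{settle}
Let $m$ be an element of an $X$-module, and let
\[
\fa_m:=\{a\in\fa_X\mid a\cdot m=0\}
\]
be its stabilizer. A refinement $X'\to X$ \emph{settles} $m$ if $m$ is invariant for $X'$ and the image of $\fa_{X'}\to\fa_X$ is $\fa_m$. It \emph{settles} an ideal $J\subset\cO$ if $J$ is invariant for $X'$ and this image is $\{a\mid\rho(a)J\subset J\}$.
\end{defi}

\begin{rem}\label{steps}
In both cases invariance implies that the image is contained in the stated module, so only surjectivity needs proof. One may also proceed in steps. If the image of $\fa_{X'}\to\fa_X$ contains $\fa_m$, and if $X''\to X'$ settles $m$, then $X''\to X$ settles $m$. We use this without further mention.
\end{rem}

We end the section with a standard fact about derivations.

\begin{lem}\label{primes}
Let $M$ be a finitely generated $\cO$-module and $\xi\in\Der(\cO)$. Suppose that there is an additive map $D\colon M\to M$ with $D(fm)=\xi(f)m+fDm$. Then $\xi$ preserves every associated prime $\fp$ of $M$.
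\end{lem}
\begin{proof}
The submodule of elements killed by a power of $\fp$ is stable under $D$. Its annihilator $J$ is therefore stable under $\xi$, and the radical of $J$ is $\fp$. Let $f\in\fp$ and $f^k\in J$. Then $\xi^k(f^k)\in J$ is congruent to $k!\,\xi(f)^k$ modulo $f$. Hence $\xi(f)\in\fp$.
\end{proof}

\section{Constraint algebras and structure theorem}

We begin with an example, which recovers the existence statement of \cite{DHKQ} in order two.

\begin{exa}\label{quadratic}
Let $Y=\K^n$, and let $M_n$ be the space of $n\times n$ matrices. Let $G$ be the group of transformations
\[
(y,x)\mapsto(gy,\;gx+b(y)),\qquad g\in GL_n,\quad b\in\Hom(\K^n,M_n),
\]
of $\K^n\times M_n$. For $\varphi(y)=(y,1)$ the map $\mu$ is smooth, and we let $S$ be its image. Equation \eqref{aX} reads $\xi+\alpha y=0$ and $\alpha+b(y)=0$. So $\fa_X$ is free of rank $n^3$, parametrized by $b$, with anchor $\xi=b(y)y$. Its image consists of all vector fields vanishing to second order at the origin.
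\end{exa}

Here the condition $\alpha(0)=0$ on the action algebroid of $GL_n$ takes values in a module supported at the origin. We have replaced this module by the first two terms of a free resolution. One term enlarges $S$ and the other enlarges $G$. This works because $\alpha\mapsto\alpha(0)$ is onto. In general the conditions satisfy relations, which are not linear, and these satisfy further relations. The next definition keeps track of them.

\begin{defi}\label{constraint}
A \emph{constraint algebra} over $X$ is a triple $(E,\varepsilon,q)$, where
\begin{enumerate}
\item[(a)] $E=\bigoplus_{j\geq1}E^j$ is a graded Lie algebra in the category of $X$-modules,
\item[(b)] $\varepsilon\colon E^1\to\cO$ is a morphism of $X$-modules,
\item[(c)] $q\in E^1$ is an element, not necessarily invariant, with $\varepsilon(q)=1$ and $[q,q]=0$.
\end{enumerate}
Its \emph{complex} is the complex of $\cO$-modules
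\[
C^0=\fa_X\longrightarrow C^1=\ker\varepsilon\longrightarrow C^2=E^2\longrightarrow C^3=E^3\longrightarrow\cdots
\]
with $da=a\cdot q$ on $C^0$ and $d=[q,\cdot\,]$ elsewhere. Its \emph{defect} is the dimension of the support of $H^1(C)\oplus\dots\oplus H^{n+1}(C)$. The defect is $-1$ if this module is zero.
\end{defi}

The following proposition is the source of all our Lie algebroids.

\begin{prop}\label{exact}
If a constraint algebra has defect $-1$, then $q$ can be settled.
\end{prop}
\begin{proof}
Put $N=n+2$. We may replace $E$ by $E/E^{>N}$.

\emph{A free resolution.} We construct representations $U^{w,i}$ of $G$, for $1\leq w\leq N$ and $i\geq0$. We call $w$ the weight and $w-i$ the degree. Let $\ff$ be the free graded Lie algebra on these spaces, modulo the elements of weight $>N$. Its component $\ff^j$ of degree $j$ is finite-dimensional, and it is zero for $j>N$. We want an odd derivation $\partial$ of $\cO_S\otimes\ff$ and a morphism of graded Lie algebras $\pi\colon\cO_S\otimes\ff\to E_S$ which vanishes for $i>0$. Both are to be $\cO_S$-linear and equivariant, and the sequence
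\begin{equation}\label{resolution}
\cdots\xrightarrow{\partial}\cO_S\otimes\ff^{w,1}\xrightarrow{\partial}\cO_S\otimes\ff^{w,0}\xrightarrow{\pi}E^w_S\to0
\end{equation}
is to be exact for each $w$. Suppose that the generators of weight $<w$ have been chosen. This defines $\partial$ and $\pi$ on the brackets of weight $w$. By Lemma \ref{modules}(2) we can choose $U^{w,0}$ with a surjection $\cO_S\otimes U^{w,0}\to E_S^w$. Then, for $i=0,1,\dots$, we choose $U^{w,i+1}$ with a surjection $\partial$ from $\cO_S\otimes U^{w,i+1}$ onto the cycles in $\cO_S\otimes\ff^{w,i}$. By Lemma \ref{modules}(1), the sequences \eqref{resolution} stay exact after pull-back to $Y$.

\emph{A lift of $q$.} There is an element $\tilde q=q_1+\dots+q_N$, with $q_w\in\cO\otimes\ff^{w,w-1}$, such that
\begin{equation}\label{MC}
\pi(\tilde q)=q,\qquad\partial\tilde q+\tfrac12[\tilde q,\tilde q]=0 .
\end{equation}
Indeed, let $q_1$ be any lift of $q$. In weight $w\geq2$ we must solve
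\[
\partial q_w=-\tfrac12\sum_{u+u'=w}[q_u,q_{u'}].
\]
For $w=2$ the right-hand side is killed by $\pi$, since $[q,q]=0$. For $w>2$ it is killed by $\partial$, by the equations of lower weight and the Jacobi identity. So $q_w$ exists.

Define a complex of finitely generated projective $\cO$-modules by
\[
\tilde C^0=\fa_X\oplus(\cO\otimes\ff^0),\qquad
\tilde C^1=\ker(\varepsilon\pi\colon\cO\otimes\ff^1\to\cO),
\]
and $\tilde C^j=\cO\otimes\ff^j$ for all other integers $j$. The differential is $a\mapsto a\cdot\tilde q$ on $\fa_X$ and $\tilde d=\partial+[\tilde q,\cdot\,]$ elsewhere. It squares to zero by \eqref{MC} and the invariance of $\partial$. The map $\pi$, extended by the identity of $\fa_X$, is a surjection of complexes $\tilde C\to C$. Its kernel $(\ker\pi,\tilde d)$ is acyclic, because the weight gives a finite filtration with associated graded complex $(\ker\pi,\partial)$. Thus $H^j(\tilde C)=0$ for $1\leq j\leq n+1$.

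Let $y$ be a closed point of $Y$. Then $\mathrm{Tor}_i(H^{1+i}(\tilde C),\K(y))$ vanishes for $0\leq i\leq n$ by what we have just seen, and for $i>n$ because $Y$ is smooth of dimension $n$. Since $\tilde C$ is bounded above, the universal coefficient spectral sequence gives
\begin{equation}\label{fibre}
H^1(\tilde C\otimes\K(y))=0 .
\end{equation}

\emph{The refinement.} Consider the closed subscheme
\[
Z=\{(s,x)\in S\times\ff^1\mid\partial_sx+\tfrac12[x,x]=0,\ \ (\varepsilon\pi)_s(x)=1\}.
\]
The Lie algebra $\ff^0$ is nilpotent. The group $G'=G\ltimes\exp(\ff^0)$ acts on $Z$, the second factor by the gauge transformations
\[
e^b\cdot(s,x)=\Bigl(s,\;e^{\ad b}x-\frac{e^{\ad b}-1}{\ad b}\,\partial_sb\Bigr).
\]
These preserve the Maurer--Cartan equation. They do not change $\pi(x)$, since $\pi$ kills $\ff^0$ and the image of $\partial$. Put $\varphi'=(\varphi,\tilde q)\colon Y\to Z$.

We claim that $\mu'\colon G'\times Y\to Z$ is surjective on Zariski tangent spaces. By equivariance it is enough to look at the points $(1,y)$. The composition of $\mu'$ with $Z\to S$ is smooth, so it is enough to look at the vectors which are vertical over $S$. In the source these form the space $\tilde C^0\otimes\K(y)$. In the target they are the cocycles of $\tilde C^1\otimes\K(y)$. The map between them is $(a,b)\mapsto a\cdot\tilde q-\tilde db$, and it is onto by \eqref{fibre}.

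A morphism from a smooth variety to a scheme of finite type which is surjective on Zariski tangent spaces is smooth. Hence the image $S'$ of $\mu'$ is open in $Z$, smooth and quasi-affine. So $X'=(G',S',\varphi')$ is a refinement of $X$, and
\begin{equation}\label{newalgebroid}
\fa_{X'}=\{(a,b)\in\fa_X\oplus(\cO\otimes\ff^0)\mid a\cdot\tilde q=\tilde db\}.
\end{equation}
The element $q$ comes from the $G'$-invariant section $\pi(x)$ over $S'$, so it is invariant. Finally, if $a\cdot q=0$, then $a\cdot\tilde q$ is a cocycle in the acyclic complex $\ker\pi$. Therefore $a$ lifts to $\fa_{X'}$.
\end{proof}

If the complex is not exact, it suffices to settle $q$ to a finite order along the support of the cohomology.

\begin{prop}\label{decalage}
Let $(E,\varepsilon,q)$ be a constraint algebra over $X$. Let $I$ be an invariant ideal, a power of which annihilates $H^1(C),\dots,H^{n+1}(C)$. If the class of $q$ in $E^1/I^kE^1$ can be settled for every $k$, then $q$ can be settled.
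\end{prop}
\begin{proof}
By the Artin--Rees lemma, a cocycle in $I^kC^j$ lies in $I^{k-c_1}\ker d$, for a constant $c_1$. A power of $I$ multiplies cocycles into coboundaries. So there is $c\geq1$ with
\begin{equation}\label{AR}
\ker d\cap I^kC^j\subset d(I^{k-c}C^{j-1})\qquad(k\geq c,\ 1\leq j\leq n+1).
\end{equation}
For $j\geq1$ put
\[
B^j=\{e\in I^{(j+1)c}C^j\mid[q,e]\in I^{(j+2)c}C^{j+1}\}.
\]
Then $[q,B^j]\subset B^{j+1}$ and $[B^i,B^j]\subset I^{(i+j+2)c}C^{i+j}\subset B^{i+j}$. Hence
\[
E'=(\cO q\oplus B^1)\oplus B^2\oplus B^3\oplus\cdots
\]
is a graded Lie subalgebra of $E$.

Let $X'\to X$ settle the class of $q$ modulo $I^{2c}$. We show that $E'$ is invariant for $X'$, using Lemma \ref{modules}(3). Let $q'$ and $q''$ be the two pull-backs of $q$ to $P'\times_{S'}P'$, and let $r=q'-q''$. We have $\varepsilon(r)=0$, and $C^1$ is a direct summand of the $\cO$-module $E^1$. So $r$ lies in the pull-back of $I^{2c}C^1$. By flatness, the two pull-backs of $B^j$ are given by its defining formula, with $q'$ or $q''$ in place of $q$. They agree, because $[r,\cdot\,]$ raises the power of $I$ by $2c$. Moreover $[q',q']=[q'',q'']=0$ gives $[q',r]=\frac12[r,r]$, which vanishes modulo $I^{4c}$. Thus $r$ lies in the pull-back of $B^1$, and the two pull-backs of $\cO q\oplus B^1$ agree as well.

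So $(E',\varepsilon,q)$ is a constraint algebra over $X'$, with complex
\[
\fa_{X'}\to B^1\to B^2\to\cdots .
\]
By \eqref{AR}, a cocycle in $B^j$, with $1\leq j\leq n+1$, equals $de$ for some $e\in I^{jc}C^{j-1}$. If $j\geq2$, then $e\in B^{j-1}$. If $j=1$, then $e\in\fa_X$ annihilates the class of $q$ modulo $I^{2c}$, and so it lifts to $\fa_{X'}$. The defect is therefore $-1$, and Proposition \ref{exact} applies.
\end{proof}

It remains to produce constraint algebras which are generically exact. For this we recall three facts on the Andr\'e--Quillen cohomology $D^j(R/R_0;M)$ of a finitely generated algebra $R$ over a Noetherian $\mathbb{Q}$-algebra $R_0$, with values in a finitely generated $R$-module $M$. See \cite{Qui}, and \cite[\S\S3.5, 4.2, 4.5]{Lod}.
\begin{enumerate}
\item[(A1)] $D^j(R/R_0;M)=H^j(\Der_{R_0}(A,M))$ for every resolution $A\to R$ by a free graded commutative $R_0$-algebra. These modules are finitely generated, and their formation commutes with localization.
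\item[(A2)] If $R$ is smooth over $R_0$, then $D^j=0$ for $j\geq1$. If $R=R_0/J$, then $D^1=\Hom_{R_0}(J,M)$. If moreover $J$ is generated by a regular sequence, then $D^j=0$ for $j\geq2$.
\item[(A3)] If $R_0$ is a field, the normalized Hochschild cochains of positive degree which vanish on shuffle products form a subcomplex, the Harrison complex. Its cohomology in degree $j$ is $D^{j-1}(R/R_0;M)$.
\end{enumerate}

The first constraint algebra expresses tangency to a subvariety. For a prime ideal $\fp$ we write $W$ for its zero set and $\cO_W=\cO/\fp$.

\begin{lem}\label{tate}
Let $X$ be a presentation and $\fp\subset\cO$ a prime ideal. There are a refinement $X_1\to X$ and a constraint algebra over $X_1$, of defect $<\dim W$, with the following property: if $X'\to X_1$ settles $q$, then $X'\to X$ settles $\fp$.
\end{lem}
\begin{proof}
Let $T\subset S$ be the closure of $\mu(G\times W)$, with its reduced structure. Let $\overline W=\varphi^{-1}(T)$, a closed subscheme containing $W$. Its ring of functions $\overline\cO$ is a quotient of the $X$-module $\cO$. Write $\cO_W=\overline\cO/J$.

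Put $N=n+2$ and carry out the first $N$ steps of a Tate resolution of $\cO_W$ over $\overline\cO$. This gives a free graded commutative $\K$-algebra $\Lambda$ on finite-dimensional spaces $U_1,\dots,U_N$ of degrees $-1,\dots,-N$, and an $\overline\cO$-linear differential $\delta$ on $A=\overline\cO\otimes\Lambda$, such that
\[
H^0(A)=\cO_W,\qquad H^{-i}(A)=0\quad(0<i<N).
\]
Let $G_1$ be the group of graded automorphisms of $\Lambda$. It is an extension of $\prod GL(U_i)$ by a unipotent group, and its Lie algebra is $\Der^0(\Lambda)$. Let it act trivially on $S$, and put $X_1=(G\times G_1,S,\varphi)$. Thus $\fa_{X_1}=\fa_X\oplus(\cO\otimes\Der^0\Lambda)$. Define
\[
E=\cO\oplus\bigoplus_{j\geq1}\overline\cO\otimes\Der^j(\Lambda),\qquad q=(1,\delta),
\]
where the summand $\cO$ is central of degree one and $\varepsilon$ is the projection onto it.

Suppose that $X'$ settles $q$. Then $J$, the image of $\delta\colon A^{-1}\to\overline\cO$, is invariant, and so is $\fp$. Let $a\in\fa_X$ be such that $\xi=\rho(a)$ preserves $\fp$. We need $h\in\cO\otimes\Der^0(\Lambda)$ with $(a,h)\cdot q=0$, that is, with $[\xi+h,\delta]=0$ on $A$. For $u\in U_i$ this is the equation $\delta(hu)=(\xi+h)(\delta u)$, which we solve by induction on $i$. For $i=1$ the right-hand side lies in $J$. For $1<i\leq N$ it is a cocycle of degree $1-i$. In both cases it is a coboundary, so $h$ exists. Hence $X'\to X$ settles $\fp$.

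We now bound the defect. Let $A'=\ker(A\to\cO_W)$, which has no cohomology in degrees $>-N$. The complex $\Der_{\overline\cO}(A,A')$ has a finite filtration with quotients $\Hom(U_i,A')$, so it has no cohomology in positive degrees. By (A1), for $1\leq j\leq N-1$,
\[
H^j(\Der_{\overline\cO}(A,A))=H^j(\Der_{\overline\cO}(A,\cO_W))=D^j(\cO_W/\overline\cO;\cO_W).
\]
This module is $H^j(C)$ if $2\leq j\leq n+1$. The module $H^1(C)$ is the cokernel of the map $\fa_X\to\Hom(J,\cO_W)$ given by the anchor. All of them are supported in $W$.

The morphism $G\times W\to T$ is dominant. By generic smoothness and equivariance it is smooth on $G\times W^\circ$, for a dense open subset $W^\circ\subset W$. The morphism $G\times\overline W\to T$ is smooth as well, being a base change of $\mu$. So along $G\times W^\circ$ the embedding $G\times W\subset G\times\overline W$ is regular, and its normal bundle is spanned by the vectors tangent to the fibres of $\mu$. By (A2), the first statement gives $H^j(C)=0$ on $W^\circ$ for $2\leq j\leq n+1$. The second gives $H^1(C)=0$ on $W^\circ$.
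\end{proof}

The second constraint algebra expresses the invariance of a section along an invariant subvariety.

\begin{lem}\label{harrison}
Let $\fp$ be an invariant prime ideal, and let $M$ be an $X$-module which is a torsion-free $\cO_W$-module. Let $\sigma\colon M\to\cO_W$ be a morphism and $m\in M$ an element with $\sigma(m)=1$. Then there is a constraint algebra over $X$, of defect $<\dim W$, such that every refinement which settles $q$ settles $m$.
\end{lem}
\begin{proof}
Let $W_S\subset S$ be the subscheme with $\mu^{-1}(W_S)=G\times W$, and write $M^\vee=\Hom(M,\cO_W)$. Evaluation at $m$ defines a morphism over $W_S$,
\[
\nu\colon G\times W\times\Gm\to\Spec_{W_S}\Sym(M_S^\vee),\qquad(g,y,\lambda)\mapsto\lambda\,g\,m(y).
\]
Its scheme-theoretic image $T$ is an integral $G$-stable cone over $W_S$. The algebra of functions on $T$ pulls back to a graded $\cO_W$-algebra $R=\bigoplus_{w\geq0}R_w$. It is generated by $R_1$, we have $R_0=\cO_W$, and each $R_w$ is an $X$-module. We call $w$ the weight, and we regard $\sigma$ as an invariant element of $R_1$. Evaluation at $m$ is an algebra homomorphism $x\colon R\to\cO_W$.

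Let $\F$ be the function field of $W$. By generic smoothness and equivariance, $\nu$ is a smooth map to $T$ on $G\times W^\circ\times\Gm$, for a dense open subset $W^\circ\subset W$. Its composition with $T\to W_S$ is smooth. Hence $T\to W_S$ is smooth at the image points, and $\nu$ is surjective on the tangent spaces relative to $W_S$. At the generic point of $W$ this says:
\begin{itemize}
\item[$(*)$] The $\F$-point $x$ of $\Spec(R\otimes\F)$ is smooth. Its tangent space is spanned by the derivations $a\cdot x$, for $a\in\fa_X$, and by the Euler derivation $\theta$, which equals $w\,x$ on $R_w$.
\end{itemize}

Put $R_+=\bigoplus_{w>0}R_w$. Consider the $\cO_W$-linear maps $f\colon R_+^{\otimes j}\to\cO_W$, with $j\geq1$, which vanish on shuffle products. They are the infinitesimal characters of the shuffle Hopf algebra, so they are closed under the graded commutator of the cup product. They form a differential graded Lie algebra $\widehat\fh$ with
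\[
(\partial f)(r_1,\dots,r_{j+1})=\sum_{i=1}^j(-1)^if(r_1,\dots,r_ir_{i+1},\dots,r_{j+1}).
\]
This algebra is the product of its parts $\fh_w$, where $\fh_w$ consists of the maps supported on tensors of total weight $w$. The differential preserves the weight and the bracket adds weights. Since $x$ is multiplicative, $\partial x+\frac12[x,x]=0$.

Over $\F$, the product $\prod_w(\fh_w\otimes\F)$ with the differential $\partial$ is the Harrison complex of $R\otimes\F$ with coefficients at the vertex of the cone. With the differential $\partial+[x,\cdot\,]$ it is the Harrison complex with coefficients at $x$. By (A1) and (A3), the first complex has finite-dimensional cohomology in each degree. So there is $w_0\geq1$ such that $(\fh_w\otimes\F,\partial)$ is exact in degrees $\leq n+2$ for all $w>w_0$. The operator $[x,\cdot\,]$ raises the weight. Solving weight by weight, we see that $\prod_{w>w_0}(\fh_w\otimes\F)$ is exact in degrees $\leq n+2$ for the second differential too.

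Let $\fh=\widehat\fh/\prod_{w>w_0}\fh_w$, a differential graded Lie algebra of $X$-modules. In degrees $\leq n+1$, the complex $(\fh\otimes\F,\partial+[x,\cdot\,])$ then computes the Harrison cohomology at $x$. By $(*)$ and (A2) it is exact in degrees $2,\dots,n+1$, and its 1-cocycles are spanned by $\theta$ and the $a\cdot x$.

Adjoin $\partial$ to $\fh$ as an element of degree one, with $[\partial,\partial]=0$ and $[\partial,f]=\partial f$. Put
\[
E^1=\{\lambda\partial+f\mid\lambda\in\cO,\ f\in\fh^1,\ f(\sigma)=\lambda|_W\},\qquad E^j=\fh^j\quad(j\geq2),
\]
and let $\varepsilon(\lambda\partial+f)=\lambda$ and $q=\partial+x$. This is a constraint algebra, and the modules $C^j$ with $j\geq1$ are supported in $W$. We have $(a\cdot x)(\sigma)=0$ and $\theta(\sigma)=1$. Thus $\fh^1\otimes\F$ is the direct sum of $C^1\otimes\F$ and the line spanned by the cocycle $\theta$. It follows that $H^j(C)\otimes\F=0$ for $1\leq j\leq n+1$, so the defect is $<\dim W$.

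Finally, $a\cdot q=a\cdot x$ is a derivation of $R$ at $x$, and so it is determined by its restriction to $R_1$. The restriction of $x$ to $R_1$ is the image of $m$ under $M\to M^{\vee\vee}$. This map is injective, because $M$ is torsion-free. Hence $\fa_q=\fa_m$, and by Lemma \ref{modules}(3) the invariance of $q$ implies that of $m$.
\end{proof}

We can now prove the structure theorem.

\begin{theo}\label{structure}
Let $X$ be a presentation, $M$ an $X$-module and $m\in M$. Then there is a refinement $X'\to X$ for which $m$ is invariant and for which the Lie algebroid $\fa_{X'}$ maps onto the stabilizer $\fa_m$.
\end{theo}
\begin{proof}
Consider the following statements, each of them for all presentations.
\begin{itemize}
\item[$(C_k)$] In every constraint algebra of defect $\leq k$, the element $q$ can be settled.
\item[$(I_k)$] Every prime ideal whose zero set has dimension $\leq k$ can be settled.
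\item[$(M_k)$] Every element of an $X$-module whose support in $Y$ has dimension $\leq k$ can be settled.
\end{itemize}
The theorem is $(M_n)$, and $(C_{-1})$ is Proposition \ref{exact}. Let $k\geq0$ and assume $(C_{k-1})$. Lemma \ref{tate} gives $(I_k)$. We prove $(M_k)$ and then $(C_k)$.

\emph{Proof of $(M_k)$.} Let $M\neq0$. By Noetherian induction we may assume the statement, over all presentations, for those modules whose underlying $\cO$-module is a proper quotient of $M$. Let $\fp$ be maximal among the associated primes of $M$. By Lemma \ref{primes}, all of $\fa_X$ preserves $\fp$. By $(I_k)$ we can therefore make $\fp$ invariant through a refinement which is surjective on Lie algebroids. Then
\[
M_1=\{e\in M\mid\fp e=0\}
\]
is invariant and non-zero. By the maximality of $\fp$ it is torsion-free over $\cO_W$. The induction hypothesis lets us settle the class of $m$ in $M/M_1$, so we may assume that this class is invariant. Then
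\[
\tilde M=\{(\lambda,e)\in\cO\oplus M\mid e-\lambda m\in M_1\}
\]
is an $X$-module, and so is $\widehat M=\tilde M/\fp\tilde M$. Let $\widehat m\in\widehat M$ be the class of $(1,m)$. As an $\cO$-module, $\widehat M=\cO_W\widehat m\oplus M_1$, which is torsion-free over $\cO_W$. The first projection gives $\sigma\colon\widehat M\to\cO_W$ with $\sigma(\widehat m)=1$. By Lemma \ref{harrison} and $(C_{k-1})$ we can settle $\widehat m$. This settles $m$. Indeed, $a\cdot\widehat m=a\cdot m$ in $M_1$, and the difference of the two pull-backs in Lemma \ref{modules}(3) is the same for $\widehat m$ as for $m$.

\emph{Proof of $(C_k)$.} Let $\fp_1,\dots,\fp_r$ be the minimal primes of $\bigoplus_{j=1}^{n+1}H^j(C)$, and let $I$ be their intersection. An element of $\fa_q$ acts on the complex $C$, by the bracket on $C^0$ and by the module structure elsewhere, and it commutes with $d$. By Lemma \ref{primes} it preserves each $\fp_i$. Using $(I_k)$, settle these primes one after the other. For the resulting refinement $X'$ the ideal $I$ is invariant, and the image of $\fa_{X'}$ consists of the elements of $\fa_X$ which preserve all $\fp_i$. This image contains $\fa_q$ and $I\fa_X$.

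Regard $(E,\varepsilon,q)$ as a constraint algebra over $X'$. The modules $H^j$ with $j\geq2$ do not change. The module $H^1$ is still annihilated by a power of $I$, because the image of $\fa_{X'}$ contains $I\fa_X$. The modules $E^1/I^lE^1$ have support of dimension $\leq k$, so by $(M_k)$ the class of $q$ in each of them can be settled. Proposition \ref{decalage} now settles $q$.
\end{proof}

\begin{cor}\label{ideals}
Over every presentation, every ideal $J\subset\cO$ can be settled.
\end{cor}
\begin{proof}
Let $v\in\cO\otimes\K^r$ be a list of generators of $J$. Replace $G$ by $G\times GL_r$, with the second factor acting trivially on $S$, and settle $v$. Then $J$ is the image of a morphism $\cO\otimes(\K^r)^*\to\cO$, so it is invariant. As in Example \ref{examples}(2), the stabilizer of $v$ projects onto $\{a\in\fa_X\mid\rho(a)J\subset J\}$.
\end{proof}

\section{The Lie groupoid of an algebraic foliation}

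We return to Definition \ref{algebraic}. The structure theorem realizes the foliation together with the compensating transformations $\alpha$.

\begin{theo}\label{main}
Let $V$ be a representation of a group $G_0$, and let $v\in\cO\otimes V$. There are a presentation $X=(G,S,\varphi)$, a homomorphism $G\to G_0$ and an equivariant map $\psi\colon S\to V$ with $\psi\circ\varphi=v$, such that the induced map $\fa_X\to\fl_v$ is onto. In particular $\cF_v=\rho(\fa_X)$.

Conversely, $\rho(\fa_X)$ is an algebraic singular foliation for every presentation $X$.
\end{theo}
\begin{proof}
Start from the presentation with group $G_0$ in which $S$ is a point. Its Lie algebroid is $\Der(\cO)\ltimes(\cO\otimes\fg_0)$, and the stabilizer of $v$ is $\fl_v$. Now apply Theorem \ref{structure}. The invariance of $v$ means that $\psi$ exists.

For the converse, a quasi-affine $G$-variety embeds equivariantly as a locally closed subvariety of a representation. Regarding $\varphi$ as a map into this representation, we get $\fa_X=\fl_\varphi$ from \eqref{aX}.
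\end{proof}

\begin{rem}\label{reductive}
Every presentation can be replaced by one with the same groupoid and with a reductive group. Embed $S$ in a faithful representation $V'$ of $G$. By Chevalley's theorem, $G$ is the stabilizer in $GL(V')$ of a line in some representation, on which it acts by a character $\chi$. Through $g\mapsto(g,\chi(g)^{-1})$ it becomes the stabilizer of a vector for the group $\tilde G=GL(V')\times\Gm$. So $\tilde G/G$ is quasi-affine, and so is $\tilde G\times_GS\subset\tilde G/G\times V'$. The new presentation is $(\tilde G,\tilde G\times_GS,\varphi)$.
\end{rem}

\begin{prop}\label{product}
If $\cF$ and $\cF'$ are algebraic singular foliations and $J\subset\cO$ is an ideal, then $\cF\cap\cF'$ and $J\cF$ are algebraic.
\end{prop}
\begin{proof}
For the intersection, take the product of the groups and the direct sum of the representations. For $J\cF$, write $\cF=\rho(\fa_X)$ and let $X'\to X$ settle $J$. Choose generators $y_1,\dots,y_r$ of the algebra $\cO$ and a faithful representation $V$ of $G$. Let $G$ act trivially on $\K^r$ and by left multiplication on $\End V$. Consider the element
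\[
m=(y_1,\dots,y_r,\mathrm{id}_V)
\]
of the $X'$-module $(\cO/J)\otimes(\K^r\oplus\End V)$. The map $(\xi,\alpha)\mapsto(\xi(y_1),\dots,\xi(y_r),\alpha)$ embeds $\fa_X$ as a direct summand of $\cO\otimes(\K^r\oplus\End V)$. So an element of $\fa_{X'}$ annihilates $m$ exactly when its image lies in $J\fa_X$. All of $J\fa_X$ preserves $J$, and hence lifts to $\fa_{X'}$. If $X''$ settles $m$, we therefore get $\rho(\fa_{X''})=J\cF$.
\end{proof}

\begin{cor}\label{smooth}
Let $f_1,\dots,f_r$ be real polynomials on $\R^n$, and let $J$ be the ideal they generate in $C^\infty(\R^n)$. Each of the following singular foliations is induced by a Hausdorff Lie groupoid over $\R^n$:
\begin{enumerate}
\item[(1)] the smooth vector fields which annihilate $f_1,\dots,f_r$;
\item[(2)] the smooth vector fields which preserve $J$;
\item[(3)] the smooth vector fields with coefficients in $J$.
\end{enumerate}
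The same holds in the real analytic category, and in the holomorphic category for complex polynomials on $\C^n$.
\end{cor}
\begin{proof}
The corresponding modules of polynomial vector fields are algebraic, by Example \ref{examples} and Proposition \ref{product}. For $\K=\R$ or $\C$, the $\K$-points of $\Gamma_X$ form a Hausdorff Lie groupoid. The image of its anchor is the module generated by $\rho(\fa_X)$. It remains to see that the polynomial vector fields generate the modules in the statement. This is clear for (3). The conditions (1) and (2) are linear systems with polynomial coefficients, in $\xi$ and in $(\xi,\alpha)$ respectively. Analytic germs are flat over polynomials, and smooth germs are flat over analytic germs \cite{Mal}. So every solution is locally a combination of polynomial solutions.
\end{proof}

In particular, the vector fields annihilating $z_1^3+\dots+z_4^3$ do come from a Lie algebroid. By \cite{LLS} its rank must exceed six. The theorem also has consequences over singular bases.

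\begin{cor}
For every finitely generated commutative $\K$-algebra $B$, the module $\Der(B)$ is the image of the anchor of a Lie--Rinehart algebra which is finitely generated and projective over $B$.
\end{cor}
\begin{proof}
Write $B=\cO/J$ with $\cO$ a polynomial ring. Every derivation of $B$ lifts to a derivation of $\cO$ which preserves $J$. Choose $X$ such that $\rho(\fa_X)$ consists of these derivations, and take $\fa_X/J\fa_X$.
\end{proof}

Next let $t$, $[\cdot,\cdot]$ and $\circ$ be the structure maps of an enhanced Leibniz algebra on finite-dimensional spaces $\W$ and $\V$, and let them depend polynomially on a point of $Y$. An \emph{infinitesimal automorphism} of this family is an element of $\Der(\cO)\ltimes\cO\otimes(\mathfrak{gl}(\W)\oplus\mathfrak{gl}(\V))$ which annihilates the three maps. The groupoid of all isomorphisms between members of the family is usually singular, since the automorphism groups jump.

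\begin{cor}
There is a smooth affine groupoid over $Y$ which acts on the family by isomorphisms and whose Lie algebroid maps onto all infinitesimal automorphisms. There is also a smooth affine group scheme over $Y$ which acts by automorphisms and whose Lie algebra maps onto all $\cO$-linear infinitesimal automorphisms.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $v=(t,[\cdot,\cdot],\circ)$ and $G_0=GL(\W)\times GL(\V)$. For $(y',g,y)\in\Gamma_X$ we have $v(y')=g\,v(y)$. For the second statement, add generators of $\cO$ to $v$, with the trivial action of $G_0$. Then $y'=y$ on $\Gamma_X$.
\end{proof}

The axioms played no role in this proof, so the corollary holds for any polynomial family of finite-dimensional algebraic structures. Its second part is an analogue for Lie algebras, over a base of any dimension, of the group smoothening of \cite[\S7.1]{BLR}.

\begin{cor}
Let $\K$ be algebraically closed, and let $Z$ be an irreducible affine variety with a single singular point $z$. There are a reductive group $G$, a quasi-affine $G$-variety $Z'$ consisting of two orbits, and a smooth surjection $G\times Z\to Z'$. Thus $(Z,z)$ is smoothly equivalent to the singularity of $Z'$ along its closed orbit.
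\end{cor}
\begin{proof}
Embed $Z$ in $Y=\K^n$. Settle its ideal, starting from the presentation in which both $G$ and $S$ are trivial, and apply Remark \ref{reductive}. We obtain a closed $G$-stable subscheme $Z'\subset S$ such that $\mu\colon G\times Z\to Z'$ is smooth and onto. So $Z'$ is an irreducible variety. At a point $y\neq z$ of $Z$, the vector fields tangent to $Z$ span $T_yZ$. By \eqref{aX}, $d\varphi(T_yZ)$ is tangent to the orbit of $\varphi(y)$. This orbit is therefore open in $Z'$, and so it does not depend on $y$. Its complement is the orbit of $\varphi(z)$, along which $Z'$ is singular.
\end{proof}

We close with two remarks on the scope of these results.

\begin{rem}
The Lie algebroid $\fa_X$ depends on many choices, and the proof gives no useful bound on its rank. For gauge theory, the theorem says that the anomaly attached to \eqref{closure} can be removed by adding finitely many 1-form gauge fields, whenever the foliation is algebraic. This concerns the gauge structure only. An action functional needs invariant metrics as well, and we make no claim about these.
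\end{rem}

\begin{rem}
Algebraicity is sufficient for the existence of a Lie algebroid, but it is not necessary. The vector field $y_1\partial_{y_1}+\sqrt2\,y_2\partial_{y_2}$ defines an action algebroid whose general leaf is transcendental, whereas the orbits of $\Gamma_X$ are algebraic. Our argument uses algebraicity through generic smoothness onto a Zariski closure, in Lemmas \ref{tate} and \ref{harrison}. It does not address the question of \cite{AZ} for foliations outside Definition \ref{algebraic}.
\end{rem}

\appendix
\section{Example \ref{quadratic} with a quadratic constraint}

We replace $GL_n$ by $SO_n$ in Example \ref{quadratic}, in order to show the role of $E^2$. The foliation is now generated by the vector fields $y_l(y_i\partial_{y_j}-y_j\partial_{y_i})$. It comes from the condition $\alpha(0)=0$ in the action algebroid $\cO\otimes\mathfrak{so}_n$.

Let $(K,\kappa)$ be the Koszul complex of $y_1,\dots,y_n$, with $K^{-i}=\cO\otimes\Lambda^i\K^n$. The recipe of Example \ref{quadratic} gives the pairs
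\[
(\alpha,b_1)\in(\cO\otimes\mathfrak{so}_n)\oplus(K^{-1}\otimes M_n)\qquad\text{with }\alpha=\kappa b_1 .
\]
The symmetric part of $b_1$ is then an arbitrary Koszul cycle, and for $n\geq3$ these cycles do not form a projective module. The reason is that $\mathfrak{so}_n\to M_n$ is not onto. Its image is cut out by the linearization of the equation $x^Tx=1$.

So let $\fe^1=M_n$, let $\fe^2$ be the space of symmetric matrices, and put $[x,x']=x^Tx'+x'^Tx$. Let $SO_n$ act on $\fe^1$ by left multiplication and trivially on $\fe^2$. With the differential $[1,\cdot\,]$, the complex $\mathfrak{so}_n\to\fe^1\to\fe^2\to0$ is exact. We use $K\otimes\fe$ in place of the free resolution of Proposition \ref{exact}. Formula \eqref{newalgebroid} then describes the stabilizer of $\kappa+1$, with $1\in\fe^1$, in the Lie algebroid $(\cO\otimes\mathfrak{so}_n)\ltimes(K\otimes\fe)^0$. It consists of the triples $(\alpha,b_1,b_2)$, with $b_i\in K^{-i}\otimes\fe^i$, such that
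\[
\alpha=\kappa b_1,\qquad b_1+b_1^T=\kappa b_2 .
\]
The antisymmetric part of $b_1$ and the element $b_2$ can be chosen freely, and they determine the rest. We obtain a Lie algebroid on a trivial bundle of rank $\binom n2\bigl(n+\binom{n+1}2\bigr)$. Its component $\alpha$ runs through all elements of $\cO\otimes\mathfrak{so}_n$ which vanish at the origin, so it induces the required foliation.

\end{document}
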